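\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathrm{Vec}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The squared antipode over finite fields]
{Eigenvalues of the squared antipode in cosemisimple Hopf algebras
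over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finitely generated cosemisimple Hopf algebras over finite
fields which are not involutory. For every prime $p\ge 5$ and every
divisor $n\ge 3$ of $p-1$ we obtain one of characteristic $p$ whose
squared antipode $S^2$ has order $n$, and we compute the eigenvalues of
$S^2$ with their multiplicities. The examples come from a fiber functor
on a semisimple tensor category attached to $SL_2$ over a local field.
We also show that order $n\ge 3$ is impossible when $-1$ is a power of
$p$ modulo $n$. Thus for $n=3,4,5,6$ and $p\nmid n$, order $n$ occurs
exactly when $p\equiv 1 \pmod n$. The examples are infinite dimensional,
so Kaplansky's fifth conjecture is not decided here.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field, and $A$ a cosemisimple Hopf algebra over $\kk$.
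Equivalently, we are given a semisimple tensor category $\C$, the
category of finite dimensional $A$-comodules, together with a fiber
functor $F:\C\to\Vect$. The squared antipode $S^2$ preserves each simple
subcoalgebra of $A$ (\cite{L}), so it makes sense to speak of its
eigenvalues. We ask which eigenvalues can appear when $\kk$ has positive
characteristic.

Suppose first that $A$ is finite dimensional. Kaplansky's fifth
conjecture (\cite{K}) predicts that $S^2=\id$. Larson and Radford
\cite{LR1,LR2} proved this in characteristic zero. In characteristic $p$,
Etingof and Gelaki \cite{EG} proved it when $A$ is also semisimple, and
when $p$ is large compared to $\dim A$. As far as we know, the general
case is open.

For semisimple weak Hopf algebras in characteristic zero, the
eigenvalues of $S^2$ were found by Nikshych \cite{N} in the pseudounitary
case and by Etingof \cite{E} in general. Up to sign, they are ratios of
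products of dimensions of simple objects of a module category. Only a
sign is left undetermined because $S^4$ is conjugation by a trivial
grouplike element. This remains true although, by the example of Lin and
Zheng \cite{LZ}, a fusion category may have no pivotal structure.

For infinite dimensional $A$ of characteristic zero the picture is
different. The function algebra of the quantum group $SL_v(2)$ with
generic $v$ is cosemisimple, and its antipode has infinite order.
Moreover, Bichon \cite{B1} showed that $S^2$ may have any finite order.
His examples are quantum groups of bilinear forms, and each has the
comodule category of some $SL_v(2)$ (\cite{B2}). This method does not
carry over to characteristic $p$: if $S^2$ has finite order, then $v$ is
algebraic over $\FF_p$, hence a root of unity, and cosemisimplicity is
lost. We know of no earlier cosemisimple Hopf algebra over
$\overline{\FF}_p$ with $S^2\ne\id$. So one might hope that over this
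field Kaplansky's conjecture holds for a formal reason, with no
assumption on the dimension.

Our main result shows that this is not so.

\begin{theorem}\label{main}
Let $q$ be a prime number. Let $\kk$ be a field in which
$q(q^2-1)\ne 0$ and which contains a primitive $q$-th root of unity. Then
there is a cosemisimple Hopf algebra $A_q$ over $\kk$ with the following
properties.

(i) $S^2$ is diagonalizable, and its set of eigenvalues is the subgroup
of $\kk^\times$ generated by $q$.

(ii) $A_q$ is generated as an algebra by the matrix coefficients of an
absolutely simple comodule of dimension $3q-1$.
\end{theorem}

Taking $q=2$, we get a cosemisimple Hopf algebra with $S^4\ne\id$ over
every prime field $\FF_p$ with $p\ge 5$. The multiplicities of the
eigenvalues are given in Theorem \ref{charpol}. In contrast with Bichon's
theorem, not every order is possible in characteristic $p$. Combining
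Theorem \ref{main} with a short argument based on the Frobenius map, we
obtain the following.

\begin{corollary}\label{orders}
Let $n\ge 3$, and let $p$ be a prime not dividing $n$.

(i) If $p\equiv 1\pmod n$, then there is a finitely generated
cosemisimple Hopf algebra over a finite field of characteristic $p$ in
which $S^2$ has order $n$.

(ii) If $-1$ is a power of $p$ modulo $n$, then no cosemisimple Hopf
algebra of characteristic $p$ has $S^2$ of order $n$.

In particular, if $n$ is $4$, a Fermat prime, or twice a Fermat prime,
then order $n$ occurs in characteristic $p$ if and only if
$p\equiv 1\pmod n$.
\end{corollary}

We stress that the algebras $A_q$ are infinite dimensional. We neither
prove nor disprove Kaplansky's conjecture. What Theorem \ref{main} shows
is that a proof, even of the weaker statement $S^4=\id$, has to use more
than cosemisimplicity and the finiteness of the order of $S$.

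The comodule category of $A_q$ is a category of equivariant vector
bundles attached to the group $G=PSL_2(\FF_q((t)))$ and a compact open
subgroup $K$. Over $\mathbb C$, such categories were studied by Arano and
Vaes \cite{AV}. Vaes and Valvekens (\cite{VV}, Section 6) considered the
fiber functors on them which come from a discrete complement to $K$ in
$G$; these give involutory Hopf algebras. Our functor comes instead from
a solvable subgroup $B\subset G$ which is not unimodular, and the
eigenvalues of $S^2$ are square roots of values of its modular function.
The use of a subgroup acting on a matrix algebra is modeled on the
description of module categories in the finite case by Ostrik \cite{O}.
Infinite tensor products were used to twist compact quantum groups, for
another purpose, by De Commer \cite{DC}.

The paper has three further sections. Section 2 introduces the tensor
categories and builds the fiber functor. Section 3 diagonalizes $S^2$ and
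proves Theorem \ref{main}. Section 4 gives the restriction on the order
of $S^2$ and proves Corollary \ref{orders}.

\section{Equivariant bundles and a fiber functor}

In this section and the next one, $q$ and $\kk$ are as in Theorem
\ref{main}. We refer to \cite{EGNO} for tensor categories and module
categories.

\subsection{The category attached to a group action}

Let $\Gamma$ be a totally disconnected locally compact group acting
transitively on a set $\Omega$, with compact open stabilizers $\Gamma_x$.
Then the orbits of $\Gamma_x$ on $\Omega$ are finite. Assume that the
index of every open subgroup of $\Gamma_x$ is nonzero in $\kk$.

\begin{definition}
An object of $\C(\Gamma,\Omega)$ is a family $X=(X_{xy})_{x,y\in\Omega}$
of finite dimensional vector spaces with an action of $\Gamma$ by linear
maps $\gamma:X_{xy}\to X_{\gamma x,\gamma y}$. We require that
$\Gamma_x\cap\Gamma_y$ act on $X_{xy}$ with open kernel, and that $X$ be
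supported on finitely many $\Gamma$-orbits in $\Omega\times\Omega$.
Morphisms are equivariant families of linear maps.
\end{definition}

The objects supported on the orbit of $(x,y)$ are the same as the finite
dimensional representations of $\Gamma_x\cap\Gamma_y$ with open kernel.
So $\C(\Gamma,\Omega)$ is semisimple by Maschke's theorem. It is a tensor
category with
$$
(X\otimes Y)_{xz}=\bigoplus_{y\in\Omega}X_{xy}\otimes Y_{yz},\qquad
(X^*)_{xy}=(X_{yx})^*.
$$
Here the sum is finite, the unit $\one$ is the trivial line bundle on the
diagonal, and evaluation and coevaluation are sums of those for vector
spaces. The identification of a vector space with its double dual gives a
pivotal structure $a$. The two pivotal dimensions of $X$, left and right,
are the images in $\kk$ of the integers
$$
d(X):=\sum_{y\in\Omega}\dim X_{xy}\quad\text{and}\quad d(X^*).
$$
These do not depend on $x$, and $d(X\otimes Y)=d(X)d(Y)$.

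\subsection{The group $PSL_2$ and its subgroup $B$}

Let $L=\FF_q((t))$ and $\mathcal O=\FF_q[[t]]$. Let
$G=SL_2(L)/\{\pm 1\}$, and let $K$ be the image of $SL_2(\mathcal O)$.
The kernel of $SL_2(\mathcal O)\to SL_2(\FF_q)$ is a pro-$q$ group, and
$|SL_2(\FF_q)|=q(q^2-1)$. Hence all open subgroups of $K$ have index
nonzero in $\kk$.

We use the following standard facts (\cite{S}, Chapter II, \S1). The
group $G$ acts faithfully on the regular tree of valency $q+1$, and $K$
is the stabilizer of a vertex $o$. The set $\Omega:=G/K$ consists of the
vertices at even distance from $o$, and the orbits of $G$ on
$\Omega\times\Omega$ are
$$
\Omega_r:=\{(x,y):\ {\rm dist}(x,y)=2r\},\qquad r\ge 0.
$$
Put
$$
\nu(c)=\begin{pmatrix}1&c\\0&1\end{pmatrix}\ \ (c\in L),\qquad
s=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},
$$
so that $s\nu(c)s^{-1}=\nu(t^2c)$. These elements generate a closed
subgroup $B\cong L\rtimes\ZZ$ of $G$, which fixes an end of the tree. By
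the Iwasawa decomposition, $B$ is transitive on $\Omega$. The stabilizer
of $o$ in $B$ is $N:=\nu(\mathcal O)$. Define the height of a point of
$\Omega$ by $\hgt(\nu(c)s^jo)=j$. It grows by $1$ when we make two steps
away from the fixed end.

Let
$$
\C:=\C(G,\Omega),\qquad \D:=\C(B,\Omega).
$$
Restricting the group action gives a tensor functor $\C\to\D$ which
preserves the pivotal structures. The function $\hgt(y)-\hgt(x)$ on
$\Omega\times\Omega$ is $B$-invariant, so it defines a grading
$\D=\bigoplus_{j\in\ZZ}\D_j$. Let $T\in\D_1$ be the trivial line bundle
on the $B$-orbit of $(o,so)$.

\begin{lemma}\label{basic}
(i) Every simple object $X$ of $\D_0$ is invertible, and $d(X)=1$.

(ii) $d(T)=q^2$ and $d(T^*)=1$.

(iii) Let $n_{rj}$ be the number of points of height $j$ at distance $2r$
from $o$. Then
$$
n_{rr}=q^{2r},\qquad n_{r,-r}=1,\qquad
n_{rj}=(q-1)q^{r+j-1}\ \text{ for } |j|<r,
$$
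and $n_{rj}=0$ for $|j|>r$.
\end{lemma}

\begin{proof}
(i) Since $L$ is abelian, all points of height $0$ have the same
stabilizer $N$ in $B$. So a $B$-orbit of degree $0$ is the graph of a
bijection of $\Omega$. Also, $N$ is abelian of exponent $q$, so its
irreducible representations over $\kk$ with open kernel are one
dimensional. Thus $X$ is a line bundle on the graph of a bijection.

(ii) The stabilizer of $so$ in $B$ is $\nu(t^2\mathcal O)$, which is a
subgroup of index $q^2$ in $N$.

(iii) Each vertex has one neighbor in the direction of the fixed end and
$q$ other neighbors. A geodesic of length $2r$ from $o$ to a point of
height $j$ makes $r-j$ steps towards the end and then $r+j$ steps away
from it. Each step away can be made in $q$ ways, except that there are
$q-1$ ways when it directly follows a step towards the end.
\end{proof}

Denote by $X_r\in\C$ the trivial line bundle on $\Omega_r$. It is simple,
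with endomorphism algebra $\kk$.

\begin{lemma}\label{gen}
Every simple object of $\C$ is a direct summand of a tensor power of
$X_1$.
\end{lemma}

\begin{proof}
Let $Y$ be simple and $Y_{xy}\ne 0$. The action of $G$ on $\Omega$ is
faithful, since every other vertex of the tree is the midpoint of two
points of $\Omega$. The group $G_x\cap G_y$ is compact and acts on
$Y_{xy}$ with open kernel. So there is a finite set $\Sigma\subset\Omega$
whose pointwise stabilizer in $G_x\cap G_y$ acts trivially on $Y_{xy}$.
The graph $(\Omega,\Omega_1)$ is connected, so it has a walk from $x$ to
$y$ which visits all points of $\Sigma$. Let $m$ be its length.

The fiber $(X_1^{\otimes m})_{xy}$ is the permutation representation of
$G_x\cap G_y$ on the walks of length $m$ from $x$ to $y$. The stabilizer
of our walk acts trivially on $Y_{xy}$. By Frobenius reciprocity and
semisimplicity, $Y_{xy}$ is a summand of this fiber.
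\end{proof}

\subsection{An action of $B$ on an infinite matrix algebra}

Let $\zeta\in\kk$ be a primitive $q$-th root of unity. Let $V$ be the
vector space with basis $v_c$, $c\in\FF_q$, and define operators on $V$
by $Pv_c=\zeta^cv_c$ and $P'v_c=v_{c+1}$. The group $E:=\FF_q^2$ acts on
the algebra $\End V$, with $(b,b')$ acting as conjugation by
$P^b(P')^{b'}$. The $q^2$ monomials in $P,P'$ are eigenvectors with
distinct characters. So each character of $E$ occurs in $\End V$ exactly
once, and its eigenspace is spanned by an invertible element.

Let
$$
R:=\bigotimes_{i\in\ZZ}\End V
$$
be the union of the finite tensor products. Write $R=R_-\otimes R_+$,
where $R_-$ involves the factors with $i<0$ and $R_+$ those with
$i\ge 0$. Every $c\in L$ has a unique expansion
$$
c=\sum_{i\in\ZZ}(b_i+b_i't)t^{2i},\qquad (b_i,b_i')\in E,
$$
with $(b_i,b_i')=0$ for $i\ll 0$. Let $\nu(c)$ act on the $i$-th factor
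of $R$ by $(b_i,b_i')$, and let $s$ move the $i$-th factor to the
$(i+1)$-th. This respects the relation $s\nu(c)s^{-1}=\nu(t^2c)$, so $B$
acts on $R$ by algebra automorphisms.

The subgroup $N\cong\prod_{i\ge 0}E$ acts trivially on $R_-$. Each
character of $N$ with open kernel occurs in $R_+$ exactly once, and its
eigenspace is spanned by an invertible element.

Let $e\in\End V$ be the projection onto $\kk v_0$ along the other basis
vectors, and let $e_i\in R$ be the copy of $e$ in the $i$-th factor.

\begin{definition}
An $R$-module (or $R_-$-module) $M$ is \emph{admissible} if for each
$m\in M$ we have $e_im=m$ for all $i\ll 0$.
\end{definition}

The element $\nu(c)s^j$ sends $e_i$ to $e_{i+j}$ for all $i\ll 0$.
Therefore twisting an admissible $R$-module by an element of $B$ gives an
admissible module.

\subsection{The fiber functor}

Let $\M$ be the category of families $M=(M_x)_{x\in\Omega}$ of admissible
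$R$-modules with an action of $B$ by linear maps
$\gamma:M_x\to M_{\gamma x}$, such that
$$
\gamma(\rho m)=\gamma(\rho)\gamma(m),\qquad \rho\in R,\ m\in M_x,
$$
and every $m\in M_x$ is fixed by an open subgroup of $B_x$. For $X\in\D$
put
$$
(X\otimes M)_x:=\bigoplus_{y\in\Omega}X_{xy}\otimes M_y,
$$
with $B$ acting diagonally and $R$ acting on the second factors. This is
again an object of $\M$. With the obvious associativity isomorphisms,
$\M$ is a module category over $\D$.

\begin{proposition}\label{rankone}
The functor
$$
M\mapsto\{m\in M_o^N:\ e_im=m\ \text{ for all } i<0\}
$$
is an equivalence from $\M$ to the category of all vector spaces over
$\kk$.
\end{proposition}

\begin{proof}
The group $B$ is transitive on $\Omega$ and preserves admissibility. So
$M\mapsto M_o$ identifies $\M$ with the category of admissible
$R$-modules carrying a compatible action of $N$ with open stabilizers.

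Such a module $M_o$ is the direct sum of its eigenspaces for the
characters of $N$ with open kernel. The invertible element of $R_+$ with
character $\chi$ maps $M_o^N$ bijectively onto the $\chi$-eigenspace. So
multiplication is an isomorphism
$$
R_+\otimes M_o^N\to M_o .
$$
Since $R_-$ commutes with both $R_+$ and $N$, it follows that
$M\mapsto M_o^N$ is an equivalence from $\M$ to the category of
admissible $R_-$-modules.

Let $W$ be an admissible $R_-$-module. Let $W_n$ be the subspace of
vectors fixed by all $e_i$ with $i<-n$, so that $W$ is the increasing
union of the $W_n$, $n\ge 0$. The factors $-n,\dots,-1$ of $R_-$ form the
algebra $\End(V^{\otimes n})$, and this algebra acts on $W_n$. The
idempotent $e_{-n}\cdots e_{-1}$ has rank one on $V^{\otimes n}$, and its
image on $W_n$ is $W_0$. So there is a unique module isomorphism
$V^{\otimes n}\otimes W_0\to W_n$ sending $v_0^{\otimes n}\otimes w$ to
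$w$. These isomorphisms are compatible with the embeddings
$V^{\otimes n}\to V^{\otimes (n+1)}$, $v\mapsto v_0\otimes v$. Hence
$W\cong V_-\otimes W_0$ naturally in $W$, where
$V_-:=\varinjlim V^{\otimes n}$.

Conversely, for any vector space $U$ the module $V_-\otimes U$ is
admissible, and $(V_-\otimes U)_0=U$.
\end{proof}

Let $M\in\M$ be the object corresponding to the vector space $\kk$, and
set
$$
F(X):=\Hom_\M(M,X\otimes M),\qquad X\in\D.
$$
By Proposition \ref{rankone}, evaluation gives an isomorphism
$M\otimes_\kk F(X)\to X\otimes M$. Applying it twice, we get
$$
(X\otimes Y)\otimes M\cong (X\otimes M)\otimes_\kk F(Y)
\cong M\otimes_\kk F(X)\otimes_\kk F(Y).
$$
This defines natural isomorphisms $F(X)\otimes F(Y)\cong F(X\otimes Y)$.
They are associative by the pentagon axiom for $\M$, and $F(\one)=\kk$.
So $F$ is monoidal. It therefore preserves duals, and each $F(X)$ is
finite dimensional. It is exact because $\D$ is semisimple. It is
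faithful because $\one$ is a summand of $X\otimes X^*$ for $X\ne 0$.

Thus $F$ is a fiber functor on $\D$. We use the same letter for its
composition with the restriction functor $\C\to\D$. By the reconstruction
theorem (\cite{U}; see also \cite{EGNO}, Section 5.4), there is a Hopf
algebra whose tensor category of finite dimensional comodules is $\C$,
with $F$ as the forgetful functor.

\begin{definition}
We denote this Hopf algebra by $A_q$.
\end{definition}

It is cosemisimple, since $\C$ is semisimple.

\section{Eigenvalues of $S^2$}

\subsection{The pivotal element}

The pivotal structure $a$ gives a tensor automorphism $g$ of
$F:\D\to\Vect$, namely
$$
g_X:\ F(X)\xrightarrow{F(a_X)}F(X^{**})\cong F(X)^{**}=F(X).
$$
The traces of $g_X$ and $g_X^{-1}$ are the two pivotal dimensions of $X$.
Replacing $g$ by $g^{-1}$ if the conventions require it, we may assume
that
\begin{equation}\label{trace}
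\Tr g_X=d(X)\quad\text{in }\kk,\qquad X\in\D.
\end{equation}

Let $X\in\C$, and let $u$ be the matrix of coefficients of the
$A_q$-comodule $F(X)$ in some basis. The matrix of coefficients of its
double dual is obtained by applying $S^2$ to $u$, and $a_X$ is an
isomorphism of comodules. Hence
\begin{equation}\label{conj}
S^2(u)=g_X^{\varepsilon}\,u\,g_X^{-\varepsilon}.
\end{equation}
The sign $\varepsilon=\pm 1$ depends only on conventions and has no
effect on the characteristic polynomial of $S^2$.

\begin{proposition}\label{scalar}
If $X\in\D_j$, then
$$
\dim F(X)=q^{-j}d(X),\qquad g_X=q^j\cdot\id .
$$
The first equality holds in $\mathbb Q$.
\end{proposition}

\begin{proof}
Let $j=0$. We may assume that $X$ is simple. By Lemma \ref{basic}(i),
$X$ is invertible, so $\dim F(X)=1=d(X)$. Then $g_X=1$ by \eqref{trace}.

Next, $T\otimes T^*\in\D_0$, and $d(T\otimes T^*)=q^2$ by Lemma
\ref{basic}(ii). So the case $j=0$ gives
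$$
(\dim F(T))^2=q^2,\qquad g_T\otimes g_{T^*}=\id .
$$
Thus $\dim F(T)=\dim F(T^*)=q$, and $g_T,g_{T^*}$ are mutually inverse
scalars. Since $\Tr g_T=q^2$ and $q\ne 0$ in $\kk$, we get $g_T=q$ and
$g_{T^*}=q^{-1}$. So the proposition holds for $T$ and $T^*$.

For general $X\in\D_j$, tensor $X$ with $(T^*)^{\otimes j}$ if $j>0$, and
with $T^{\otimes(-j)}$ if $j<0$. The result lies in $\D_0$. Since
$\dim F$, $d$ and $g$ are multiplicative, the proposition follows.
\end{proof}

\subsection{The characteristic polynomial}

The automorphism $g$ is a scalar on each simple object of $\D$. However,
a simple object of $\C$ usually has components of several degrees after
restriction to $B$. This is why $S^2$ is nontrivial on $A_q$.

For $|j|\le r$ put
$$
m_{rj}:=q^{-j}n_{rj}=
\begin{cases}
q^r,&|j|=r,\\
(q-1)q^{r-1},&|j|<r.
\end{cases}
$$

\begin{theorem}\label{charpol}
Let $X\in\C$ be a bundle of rank $\ell$ on $\Omega_r$. Then
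$F(X)=\bigoplus_{j=-r}^rF(X)_j$, where $\dim F(X)_j=\ell m_{rj}$ and
$g_X$ acts on $F(X)_j$ by $q^j$. If $\End X=\kk$, then the characteristic
polynomial of $S^2$ on the corresponding simple subcoalgebra of $A_q$ is
$$
\chi(z)=\prod_{i,j=-r}^{r}(z-q^{i-j})^{\ell^2m_{ri}m_{rj}}.
$$
\end{theorem}

\begin{proof}
The component of degree $j$ of the restriction of $X$ to $B$ has
$d=\ell n_{rj}$. So the first statement follows from Lemma
\ref{basic}(iii) and Proposition \ref{scalar}. If $\End X=\kk$, then
$F(X)$ is an absolutely simple comodule, so the entries of $u$ are a
basis of the corresponding subcoalgebra. The second statement now follows
from \eqref{conj}, written in an eigenbasis of $g_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The algebra $A_q$ is spanned by the matrix coefficients of its comodules.
By Proposition \ref{scalar} and \eqref{conj}, it is therefore spanned by
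eigenvectors of $S^2$ whose eigenvalues are powers of $q$. By Theorem
\ref{charpol} applied to the objects $X_r$, every power of $q$ occurs.
This proves (i). The comodule $F(X_1)$ is absolutely simple of dimension
$q+(q-1)+q=3q-1$, and by Lemma \ref{gen} its coefficients generate $A_q$.
This proves (ii).
\end{proof}

\begin{example}
1. Let $q=2$. Then $\kk$ may be any field of characteristic different
from $2$ and $3$. The generating comodule has dimension $5$, and on it
$$
g=\diag(2,2,1,\tfrac12,\tfrac12).
$$
Its pivotal dimension is $6$, the number of vertices at distance $2$ from
a given vertex of the trivalent tree. The order of $S^2$ is $4$ over
$\FF_5$ and $3$ over $\FF_7$.

2. In an involutory cosemisimple Hopf algebra, the dimension of an
absolutely simple comodule is nonzero in $\kk$ (\cite{L}). This fails for
$A_q$ whenever $\kk$ has characteristic $p>0$. Indeed, for $r\ge 1$,
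$$
\dim F(X_r)=q^{r-1}\bigl(2q+(2r-1)(q-1)\bigr).
$$
Since $2(q-1)\ne 0$ in $\kk$, this is divisible by $p$ for suitable $r$.

3. The pivotal structure of $\C$ is spherical, since each $\Omega_r$ is
symmetric. View $\Vect$ as a module category over $\C$ by means of $F$.
The obstruction $\chi(a,\Vect)$ of \cite{E} to matching $a$ with this
module category is the element $g^{\pm 1}$. For a spherical fusion
category of characteristic zero, this obstruction has order at most $2$
(\cite{E}, Subsection 2.3). Here its order is that of $q$ in
$\kk^\times$.
\end{example}

\section{The order of $S^2$ in characteristic $p$}

\subsection{The Haar functional}

Let $A$ be any cosemisimple Hopf algebra over an algebraically closed
field $\kk$. Let $h$ be its Haar functional, normalized by $h(1)=1$.
Assume that $S^2$ is diagonalizable. We recall the orthogonality
relations (\cite{L}; see also \cite{KS}, Section 11.2).

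The antipode is bijective, and each simple subcoalgebra $C\subset A$ has
a basis $(u_{ij})$ of matrix coefficients such that
$$
S^2(u_{ij})=\lambda_i\lambda_j^{-1}u_{ij},\qquad \lambda_i\in\kk^\times.
$$
The sums $\sum_i\lambda_i$ and $\sum_i\lambda_i^{-1}$ are nonzero. We
rescale the $\lambda_i$ so that they have a common value $\tau$. Then
$$
h(u_{kl}S(u_{ij}))=\delta_{kj}\delta_{il}\,\frac{\lambda_i}{\tau},\qquad
h(S(u_{ij})u_{kl})=\delta_{kj}\delta_{il}\,\frac{\lambda_j^{-1}}{\tau}.
$$
Also, $h$ vanishes on $C\,S(C')$ and on $S(C')\,C$ for every simple
subcoalgebra $C'\ne C$.

Define a linear bijection $\sigma:A\to A$ by
$\sigma(u_{ij})=\lambda_i\lambda_ju_{ij}$. The above relations show that
the form $h(xy)$ is nondegenerate and that
\begin{equation}\label{kms}
h(xy)=h(y\sigma(x)),\qquad x,y\in A.
\end{equation}
Hence $h(w\sigma(xy))=h(xyw)=h(w\sigma(x)\sigma(y))$ for all $w$, so
$\sigma$ is an algebra automorphism.

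\subsection{A restriction on the order}

The following argument is a twisted form of the classical observation of
Brauer that in characteristic $p$ the $p$-th power map is additive modulo
commutators.

\begin{proposition}\label{frob}
Let $A$ be a cosemisimple Hopf algebra of any dimension over a field of
characteristic $p$. If $S^{2(m+1)}=\id$ for some power $m$ of $p$, then
$S^4=\id$.
\end{proposition}

\begin{proof}
We may assume that $m>1$. Extending scalars preserves the Haar
functional, so we may also assume that $\kk$ is algebraically closed. As
$m+1$ is prime to $p$, the operator $S^2$ is diagonalizable, and the
previous subsection applies.

The eigenspaces $A_\lambda$ of $\sigma$ form a grading of the algebra $A$
by $\kk^\times$. By \eqref{kms} with $y=1$, the functional $h$ vanishes
on $A_\lambda$ for $\lambda\ne 1$. Let $\alpha$ act on $A_\lambda$ by the
unique $m$-th root of $\lambda$. Then $\alpha$ is an algebra
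automorphism, $\alpha^m=\sigma$, and $h\circ\alpha=h$. It follows from
\eqref{kms} that the multilinear form
$$
\Phi(x_0,\dots,x_{m-1}):=
h\bigl(x_0\,\alpha(x_1)\cdots\alpha^{m-1}(x_{m-1})\bigr)
$$
is invariant under cyclic permutations of its arguments.

Put $\phi(x):=\Phi(x,\dots,x)$. Then $\phi(1)=1$, and
$\phi(cx)=c^m\phi(x)$ for $c\in\kk$. In the expansion of $\phi(x+y)$, the
mixed terms form cyclic orbits of size divisible by $p$. So $\phi$ is
additive. Finally, moving the first factor $x$ in $\phi(xy)$ to the end
by \eqref{kms}, we get
\begin{equation}\label{twist}
\phi(xy)=\phi(y\,\alpha(x)).
\end{equation}

Fix a simple subcoalgebra and an index $i$. We have
$$
\sum_ju_{ij}S(u_{ji})=1,\qquad
\sum_j\lambda_i\lambda_j^{-1}S(u_{ji})u_{ij}=1,
$$
where the second identity is obtained by applying $S$ to
$\sum_jS(u_{ij})u_{ji}=1$. Let $c_j:=\phi(S(u_{ji})u_{ij})$. Apply $\phi$
to both identities, using \eqref{twist} in the first one. This gives
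$$
\sum_j\lambda_i\lambda_jc_j=1,\qquad
\sum_j(\lambda_i\lambda_j^{-1})^mc_j=1.
$$
By assumption, $(\lambda_i\lambda_j^{-1})^m=\lambda_i^{-1}\lambda_j$. So
the first sum is $\lambda_i^2$ times the second, and $\lambda_i^2=1$.
This holds for all $i$ and all simple subcoalgebras, so $S^4=\id$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orders}]
(i) By Dirichlet's theorem, there is a prime $q$ of order $n$ modulo $p$.
Since $n\ge 3$, we have $q(q^2-1)\ne 0$ in $\FF_p$. Apply Theorem
\ref{main} to the field obtained from $\FF_p$ by adjoining the $q$-th
roots of unity.

(ii) This follows from Proposition \ref{frob}.

For the values of $n$ in the last statement, $(\ZZ/n)^\times$ is a cyclic
$2$-group. So each of its nontrivial subgroups contains $-1$.
\end{proof}

Corollary \ref{orders} leaves open the case $n=2$, the case $p\mid n$,
and the case when $p$ generates a nontrivial subgroup of $(\ZZ/n)^\times$
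not containing $-1$ (for instance $p=2$, $n=7$). In our construction the
eigenvalues come from indices of subgroups, so they lie in the prime
field. This suggests the following question.

\begin{question}
Let $A$ be a cosemisimple Hopf algebra over $\overline{\FF}_p$. Do all
eigenvalues of $S^2$ belong to $\FF_p$?
\end{question}

\end{document}
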